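\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\Av}{\operatorname{Av}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\title{Do polynomials with a local functional equation have moduli?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{ABSTRACT}
\medskip

Let $f$ be a homogeneous polynomial such that $f'/f$ is birational and the multiplicative Legendre transform $f_*$ is again a polynomial. The basic examples come from prehomogeneous vector spaces, where the Fourier transform carries powers of $f$ to powers of $f_*$. Etingof, Kazhdan and Polishchuk asked whether all such polynomials are rigid.

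In the first part of the paper we show that they are not. They form continuous families in every degree $\ge 6$, and their classification contains the classification of all finite dimensional commutative algebras, hence of all projective hypersurfaces. The tool is a cubic map attached to a symplectic form. Pull-back along this map preserves the class of polynomials in question, and the symplectic form can be recovered from the result.

In the second part we prove that, over every local field, the same pull-back commutes with the Fourier transform of homogeneous distributions up to two Gamma factors. This gives continuous families of local functional equations. It also turns any elementary function with elementary Fourier transform, in an even number $\ge4$ of variables, into a family of such functions indexed by symplectic forms.

\section{Introduction}

\subsection{Motivations}

Let $F$ be a local field with normalized absolute value $\nu=|\cdot|$. Let $f$ be a form of degree $d$ on an $n$-dimensional space $V$. We say that $f$ satisfies a \emph{local functional equation} if there is a form $f^\vee$ of degree $d$ on $V^*$ such that
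\begin{equation}\label{lfe}
\widehat{\la(f)}=\Ga_f(\la)\,(\la^{-1}\nu^{-n/d})(f^\vee).
\end{equation}
Here $\la$ runs over the characters of $F^*$, and both sides are required to be meromorphic families of distributions. Identities of this kind, and their matrix versions, are the analytic basis of the theory of prehomogeneous vector spaces \cite{SS,Ki}. It is an open problem to describe all forms which satisfy them (see the introduction to \cite{KS}).

Etingof, Kazhdan and Polishchuk \cite{EKP} placed this problem inside a wider one. They call a function \emph{elementary} if it has the form $C\psi(Q)\prod\chi_j(P_j)$, with $\psi$ an additive character, $Q$ rational, $P_j$ polynomials and $\chi_j$ multiplicative characters. They ask when the Fourier transform of such a function is elementary. The stationary phase method led them to the following algebraic notion.

\begin{definition}
A complex form $f$ on $V$ is an \emph{EKP form} if $f'/f:V\to V^*$ is birational and the function $f_*$ defined by $f_*(f'/f)=1/f$ is a polynomial. One calls $f_*$ the \emph{multiplicative Legendre transform} of $f$. An EKP form satisfies a \emph{Cayley identity} if $f_*(\dd)f^{s+1}=\mathbf b_f(s)f^s$ for a polynomial $\mathbf b_f$.
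\end{definition}

Relative invariants of regular reductive prehomogeneous vector spaces are EKP forms with a Cayley identity \cite{Ki}. Two forms are \emph{equivalent} if they differ by a linear change of variables.

\subsection{Statement of the problem}

Two questions are posed in \cite[Section 3.4]{EKP}. The first is whether every EKP form comes from a prehomogeneous vector space. The second is weaker.

\smallskip
\noindent{\bf Question} (\cite{EKP}, Question 2){\bf .} Are EKP forms rigid? That is, are there only finitely many of them up to equivalence, for a given degree and number of variables?
\smallskip

In degree $\le3$ both answers are positive, by \cite{EKP} and Chaput--Sabatino \cite{CS}. Wei \cite{W} recently obtained positive answers for irreducible complete hyperbolic polynomials. In general the first answer is negative: Kogiso and Sato \cite{KS}, extending \cite{FK,S}, found the Clifford quartic forms, most of which are not prehomogeneous. These quartics come from modules over semisimple algebras, so there are finitely many in each dimension, and the second question remained open. Continuous families were known in a formal version of the problem in which the functions need not be rational \cite{KO}.

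\subsection{Results of the paper}

Let $(S,\om)$ be a symplectic space of dimension $N\ge4$, and let $V=S^3$. Everything below rests on the map
\begin{equation}\label{pi}
\pi=\pi_\om:V\to S,\qquad \pi(x)=\om(x_2,x_3)x_1+\om(x_3,x_1)x_2+\om(x_1,x_2)x_3 .
\end{equation}
If $g$ is an EKP form on $S$, then $g\circ\pi$ is an EKP form on $V$. No compatibility between $g$ and $\om$ is needed, and for $N\geq 6$ their relative position is a source of moduli. Here is the simplest case.

\begin{thm}\label{sextic}
Let $r\ge3$, and let $p_1,q_1,\dots,p_r,q_r$ be coordinates on $S$. Put $g=\sum p_iq_i$ and $\om_c=\sum c_i\,dp_i\wedge dq_i$, where all $c_i\ne0$. Consider the sextic $f_c=g\circ\pi_{\om_c}$ in $6r$ variables.

(i) Over $\C$, $f_c$ is an irreducible EKP form, and $(f_c)_*=2^{-4}f_{c^{-1}}$. The forms $f_c$ and $f_{c'}$ are equivalent if and only if the unordered collections $(c_i^2)$ and $(c_i'^2)$ are proportional.

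(ii) The form $f_c$ satisfies a Cayley identity, with
$$\mathbf b(s)=(s+1)(s+\tfrac32)(s+2)(s+r-1)(s+r-\tfrac12)(s+r).$$

(iii) Over every local field $F$, for $c_i\in F^*$,
$$\widehat{\la(f_c)}=|c_1\cdots c_r|^{-2}\,\Ga(\la\nu)\Ga(\la\nu^r)\Ga(\la^2\nu^3)\Ga(\la^2\nu^{2r-2})\,(\la^{-1}\nu^{-r})(f_{c^{-1}}),$$
where $\Ga$ is the Gamma function of $F$.
\end{thm}

So the answer to the Question is negative already for sextics in $18$ variables. The next theorem shows how far rigidity fails. We say that a family of forms over an irreducible base has \emph{at least $m$ moduli} if each equivalence class has codimension $\ge m$ in the base. For $m\ge1$ such a family contains uncountably many classes.

\begin{thm}\label{moduli}
(i) For every $d\ge6$ there is a family of irreducible EKP forms of degree $d$ with at least two moduli.

(ii) For every $r\ge3$ there is a family of irreducible EKP forms of degree $18$ in $18r$ variables with at least $18r^2-4r-9$ moduli.

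(iii) To every commutative unital $\C$-algebra $A$ with $2\le\dim A<\infty$ one can attach an EKP form $f_A$, so that $f_A$ is equivalent to $f_B$ if and only if $A\simeq B$.

All these forms satisfy Cayley identities. The families in (i) and (ii) can be defined over every local field, and their members satisfy \eqref{lfe}.
\end{thm}

Thus a classification of EKP forms would include a classification of all projective hypersurfaces. We do not settle the Question in degrees $4$ and $5$.

In Section 2 we prove the algebraic identities for $\pi$. In Section 3 we recover $\om$ from $g\circ\pi_\om$ and count moduli. In Section 4 we compute the Fourier transform of $\varphi\circ\pi$ for an arbitrary homogeneous distribution $\varphi$ (Theorem \ref{fourier}), which completes the proofs of Theorems \ref{sextic} and \ref{moduli}. In Section 5 we remove the homogeneity assumption by adding two variables, and treat elementary functions with a phase.

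The construction has two precursors. For $N=4$ the map $\pi$ is the map $S^3\to\Lambda^3S\simeq S$ of the castling transform \cite{SK}, whose effect on functional equations was found by Sato and Ochiai \cite{SO}. In that case $\om$ enters only through a volume form, and no moduli arise. The idea of pulling back a functional equation along a polynomial map also appears, for quadratic maps, in the work of Faraut--Kor\'anyi \cite{FK} and F.~Sato \cite{S}. We also note that $\om(\pi(x),x_4)$ is, up to sign, the Pfaffian of the matrix $(\om(x_i,x_j))_{i,j\le4}$. This is the relative invariant of the prehomogeneous space $(Sp_N\times GL_4,\ S^4)$ of \cite{SK}, and our proofs in effect use it as an integral kernel.

\section{The symplectic pull-back}

\subsection{The cubic map}\label{cubicmap}

For $w\in S$ put $w^\flat=\om(w,\cdot)$. Define the symplectic form $\om^*$ on $S^*$ by $\om^*(\eta,w^\flat)=\eta(w)$. The basis dual to a symplectic basis is then symplectic. Let $\pi_*:V^*=(S^*)^3\to S^*$ be the map \eqref{pi} for $\om^*$.

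We write $k_1=\om(x_2,x_3)$, $k_2=\om(x_3,x_1)$, $k_3=\om(x_1,x_2)$, so that $\pi(x)=\sum k_ix_i$. The map $\pi$ is trilinear and alternating, so $GL_3$ acts on it through the determinant. For $A\in GL(S)$ we have $\pi_\om(Ax)=A\pi_{A^*\om}(x)$. In particular $\pi$ commutes with $Sp(S)$.

We will use symplectic coordinates $(a,z,b)\in F\oplus S_0\oplus F$ on $S$, in which $\om=da\wedge db+\om|_{S_0}$, and the dual coordinates $(\alpha,\zeta,\beta)$ on $S^*$. Put $v_0=(1,0,0)\in S$ and $\xi_0=(1,0,0)\in S^*$. The group $Sp(S)$ is transitive on $S\setminus0$ and on $S^*\setminus0$. If $x_i=(a_i,z_i,b_i)$, then
\begin{equation}\label{H}
\langle\xi_0,\pi(x)\rangle=a_1\om(z_2,z_3)+a_2\om(z_3,z_1)+a_3\om(z_1,z_2),
\end{equation}
because the terms containing the $b_i$ cancel.

\begin{lem}\label{identities}
Let $\xi\in S^*$ and $H=\langle\xi,\pi(x)\rangle$. Put $a_i=\xi(x_i)$, $v=\pi(x)$ and $y=\dd H/\dd x\in V^*$. Then
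\begin{equation}\label{id1}
\om^*(y_1,y_2)=a_3H\ \text{ (and cyclically)},\qquad \sum a_iy_i=H\xi,
\end{equation}
\begin{equation}\label{id2}
\pi_*(y)=H^2\xi,\qquad \frac{\dd}{\dd y}\langle\pi_*(y),v\rangle=H^2x .
\end{equation}
In the last formula $v$ is held fixed during differentiation.
\end{lem}

\begin{proof}
We have $H=\sum a_ik_i$. Hence $y_i=k_i\xi+w_i^\flat$, where $w_1=a_2x_3-a_3x_2$ and cyclically. Note that $\xi(w_i)=0$ and $\sum a_iw_i=0$. Therefore $\om^*(y_1,y_2)=\om(w_1,w_2)=a_3H$ and $\sum a_iy_i=H\xi$. This proves \eqref{id1}, which gives $\pi_*(y)=\sum a_iHy_i=H^2\xi$.

The same differentiation on the dual side gives
$$\frac{\dd}{\dd y_1}\langle\pi_*(y),v\rangle=\om^*(y_2,y_3)v+\om^*\big(y_2(v)y_3-y_3(v)y_2,\ \cdot\,\big).$$
One checks that $\om(x_j,v)=0$ for all $j$, so $y_i(v)=k_iH$. Thus
$$y_2(v)y_3-y_3(v)y_2=H(k_2w_3-k_3w_2)^\flat=H(a_1v-Hx_1)^\flat.$$
Since $\om^*(w^\flat,\cdot)=-w$, the derivative equals $a_1Hv-H(a_1v-Hx_1)=H^2x_1$. The other two components follow by cyclic symmetry.
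\end{proof}

Until the end of Section 3 the ground field is $\C$.

\begin{lem}\label{fibers}
The set $\pi^{-1}(0)$ consists of the triples which are linearly dependent or span an isotropic subspace. It has codimension $\ge2$. On its complement, $\pi$ is a submersion onto $S\setminus0$ with irreducible fibers.
\end{lem}

\begin{proof}
The description of $\pi^{-1}(0)$ follows from $\pi=\sum k_ix_i$ and the fact that $\pi$ is alternating. Dependent triples have codimension $N-2$, and independent isotropic ones have codimension $3$. Off this set $\pi$ is an equivariant map to the homogeneous space $S\setminus0$, hence a surjective submersion.

If $\pi(x)=v\ne0$, then $SL_3$ can move $(k_1,k_2,k_3)$ to $(0,0,1)$. So the fiber is swept out by $SL_3$ from the irreducible variety
$$\{(x_1,x_2,v):\ x_1,x_2\in v^\perp,\ \om(x_1,x_2)=1\}.\qedhere$$
\end{proof}

\subsection{The multiplicative Legendre transform}\label{setting}

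We allow extra variables. Let $U$ be a vector space, possibly zero. Let $g(v,u)$ be an EKP form on $S\oplus U$ which is homogeneous of degree $e>0$ in $v$. Then $g_*(\xi,\eta)$ is homogeneous of degree $e$ in $\xi$, and $g_*'/g_*$ is inverse to $g'/g$ \cite[Proposition 3.5]{EKP}. Define
$$f(x,u)=g(\pi(x),u).$$

\begin{thm}\label{legendre}
The form $f$ is an EKP form, and $f_*(y,\eta)=e^{-2e}g_*(\pi_*(y),\eta)$. If $g$ is irreducible, then so is $f$.
\end{thm}

\begin{proof}
Let $h(y,\eta)=e^{-2e}g_*(\pi_*(y),\eta)$. Take a general point $(x,u)$, and put $v=\pi(x)$ and $(\xi,\eta)=(g'/g)(v,u)$. In the notation of Lemma \ref{identities} we have $(f'/f)(x,u)=(y,\eta)$, and $H=\langle\xi,v\rangle=e$ by Euler's formula. So $\pi_*(y)=e^2\xi$, and
$$h(y,\eta)=g_*(\xi,\eta)=1/f(x,u).$$
Next, $(g_*'/g_*)(e^2\xi,\eta)=(e^{-2}v,u)$. By the chain rule and \eqref{id2}, $(h'/h)(y,\eta)=(x,u)$. Hence $f'/f$ is birational and $f_*=h$.

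The last assertion follows from Lemma \ref{fibers}. Indeed, the preimage of a reduced irreducible divisor under a surjective submersion with irreducible fibers is reduced and irreducible.
\end{proof}

\subsection{Cayley identities}

\begin{prop}\label{capelli}
Let $\varphi$ be a holomorphic germ on $S$, homogeneous of degree $\sigma\in\C$. Then for every $w\in S$,
$$\langle\pi_*(\dd),w\rangle(\varphi\circ\pi)=(\sigma+2)(\sigma+N-3)\,(\dd_w\varphi)\circ\pi .$$
\end{prop}

\begin{proof}
Let $E$ be the Euler operator on $S$. We prove that for every germ $\varphi$,
$$\pi_*(\dd)(\varphi\circ\pi)=\big((E+3)(E+N-2)\varphi'\big)\circ\pi.$$
At a given point $x$, both sides are linear functions of the $3$-jet of $\varphi$ at $\pi(x)$. Powers of linear forms span all polynomials. So we may assume that $\varphi=\xi^\sigma$ with $\sigma$ a positive integer, and then $\varphi\circ\pi=H^\sigma$.

Write $\dd_i=\dd/\dd x_i$. By \eqref{H}, $\om^*(\dd_1,\dd_2)H=(N-2)a_3$. Together with \eqref{id1} this gives
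$$\om^*(\dd_1,\dd_2)H^\sigma=\sigma(\sigma+N-3)\,a_3H^{\sigma-1},\qquad \sum_i\dd_i(a_iH^{\sigma-1})=(\sigma+2)H^{\sigma-1}\xi.$$
Therefore $\pi_*(\dd)H^\sigma=(\sigma+2)(\sigma+N-3)\,\sigma H^{\sigma-1}\xi$, as required.
\end{proof}

\begin{cor}\label{cayley}
If $g$ satisfies a Cayley identity, then so does $f$, with
$$\mathbf b_f(s)=e^{-2e}\,\mathbf b_g(s)\prod_{j=0}^{e-1}(es+3+j)(es+N-2+j).$$
\end{cor}

\begin{proof}
Each monomial of $g_*$ contains $e$ linear factors on $S^*$. Apply Proposition \ref{capelli} $e$ times, starting from the function $g(\cdot,u)^{s+1}$ of degree $es+e$.
\end{proof}

\section{Moduli}

In this section $N\ge6$, and $g$ is as in Section \ref{setting}.

\subsection{Recovering the symplectic form}

\begin{lem}\label{recover}
(i) One has $\pi(x)=0$ if and only if $f(\cdot,u)$ vanishes at $x$ to order $\ge e$ for every $u$.

(ii) Let $g_1$ be another EKP form of degree $e$ in $v$, and $\om_1$ another symplectic form. If $g(\pi_\om(x),u)=g_1(\pi_{\om_1}(x),u)$ identically, then $\om_1$ is proportional to $\om$ and $g_1$ is proportional to $g$.
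\end{lem}

\begin{proof}
(i) If $\pi(x)=0$, the order is clearly $\ge e$. Suppose that $v=\pi(x)\ne0$ and that the order is $\ge e$ for all $u$. Since $\pi$ is a submersion at $x$, each $g(\cdot,u)$ vanishes to order $\ge e$ at $v$. A form of degree $e$ with this property is invariant under translation by $v$. So $\dd_vg=0$, which is impossible because $g'/g$ is dominant.

(ii) By (i) and Lemma \ref{fibers}, $\om$ and $\om_1$ have the same isotropic $3$-dimensional subspaces. As $N\ge6$, every isotropic plane lies in such a subspace. So the two forms define the same orthogonality relation, and are proportional. Since $\pi$ is surjective, $g$ and $g_1$ are then proportional too.
\end{proof}

\begin{thm}\label{torelli}
Let $U=0$, and let $g,g_1$ be EKP forms on $S$. The linear maps of $V=S\otimes\C^3$ which take $g\circ\pi_\om$ to a multiple of $g_1\circ\pi_{\om_1}$ are exactly the maps $A\otimes B$, where $B\in GL_3$ and $A\in GL(S)$ takes $g$ and $\om$ to multiples of $g_1$ and $\om_1$.
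\end{thm}

\begin{proof}
These maps clearly have the stated property. For the converse, comparison of degrees shows that $g$ and $g_1$ have the same degree $e$. Let $Z$ be the set of points where $f=g\circ\pi_\om$ vanishes to order $\ge2e$. We claim that $Z$ is the cone of tensors of rank $\le1$.

The set $Z$ is closed and $GL_3$-stable. It contains every $(x_1,0,0)$, because $f$ has degree $e$ in each of $x_2$ and $x_3$. If $Z$ contained a tensor of rank $\ge2$, it would contain a point $(x_1,x_2,0)$ with $x_1,x_2$ independent.

Since $f$ is homogeneous of degree $e$ in $x_3$, all derivatives of $f$ of order $<e$ in the first two arguments would then vanish at $(x_1,x_2,w)$ for all $w\in S$. Differentiating in $w$, we see that $f$ vanishes to order $\ge e$ at all these points. By Lemma \ref{recover}(i), $\pi(x_1,x_2,w)=0$ for all $w$. This fails when $w$ lies outside both $x_1^\perp$ and the span of $x_1,x_2$. The claim is proved.

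The same holds for $g_1\circ\pi_{\om_1}$, so our map preserves the cone of tensors of rank $\le1$. Since $N\ne3$, it has the form $A\otimes B$ \cite{MM}. The factor $B$ only rescales $f$. Finally, $g_1(\pi_{\om_1}(Ax))=(g_1\circ A)(\pi_{A^*\om_1}(x))$, and Lemma \ref{recover}(ii) applies.
\end{proof}

For $U\ne0$ a weaker statement will suffice. Consider the subgroup of $GL(S)\times GL(U)$ which preserves $g$ up to a scalar, and let $L_g$ be its image in $GL(S)$.

\begin{prop}\label{finite}
The symplectic forms $\om$ for which $g(\pi_\om(x),u)$ lies in a given equivalence class form finitely many $L_g$-orbits. So this family has at least $\binom N2-\dim L_g$ moduli.
\end{prop}

\begin{proof}
We use Richardson's tangent space argument \cite{R}. View the class as an orbit $O$ of $GL(V\oplus U)$ in the projective space of forms. The members of our family are fixed by $GL_3$, whose centralizer is $C=GL(S)\times GL(U)$.

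Let $p\in O^{GL_3}$. The surjection $\mathfrak{gl}(V\oplus U)\to T_pO$ remains surjective on $GL_3$-invariants, since $GL_3$ is reductive. Hence the $C$-orbit of $p$ is open in $O^{GL_3}$, and $O^{GL_3}$ consists of finitely many $C$-orbits. If the forms attached to $\om$ and $\om_1$ lie in one $C$-orbit, then $\om_1\in L_g\cdot\om$ by Lemma \ref{recover}(ii), since $L_g$ contains the scalars.
\end{proof}

\subsection{Continuous families}\label{families}

We use the following classical facts. The form $\sum_{i=1}^r p_iq_i$ and the determinants of general and of symmetric matrices are EKP forms with Cayley identities \cite{Ki}. The first of these is its own multiplicative Legendre transform, and has $\mathbf b(s)=(s+1)(s+r)$. Products of such forms in disjoint sets of variables are again EKP forms with Cayley identities.

We also use the theorem of Frobenius \cite{Fr}. It says that a linear automorphism preserving the determinant up to a scalar is $X\mapsto AXB$ or $X\mapsto AX^tB$ for general matrices, and $X\mapsto AXA^t$ for symmetric ones.

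\begin{proof}[Proof of Theorem \ref{sextic}(i),(ii)]
We have $\om_c^*=\om_{c^{-1}}$ in the dual coordinates. So Theorem \ref{legendre} and Corollary \ref{cayley} give everything except the criterion for equivalence.

By Theorem \ref{torelli}, $f_c$ and $f_{c'}$ are equivalent exactly when the pairs $(g,\om_c)$ and $(g,\om_{c'})$ are isomorphic up to scalars. Regard $g$ and $\om_c$ as maps $S\to S^*$. The operator $g^{-1}\om_c$ has eigenvalues $\pm c_i$, so the condition in the theorem is necessary. It is sufficient because we may permute the pairs $(p_i,q_i)$, exchange $p_i$ with $q_i$, and rescale $\om$.
\end{proof}

\noindent{\it The families of Theorem \ref{moduli}(i).} For $d=6$ take the forms $f_c$ with $r=3$. For $d\ge7$ put $r=d-4$, and let $g$ be the determinant of $r\times r$ matrices. Let $S$ consist of the first two rows and $U$ of the remaining rows, so that $N=2r$ and $e=2$. Then $g(\pi_\om(x),u)$ is an irreducible EKP form of degree $r+4=d$.

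By the theorem of Frobenius, the identity component of $L_g$ is the image of $GL_2\times GL_r$, of dimension $r^2+3$. By Proposition \ref{finite}, the family has at least $r^2-r-3\ge3$ moduli.

\smallskip
\noindent{\it The families of Theorem \ref{moduli}(ii).} We iterate. Take for $g$ the sextic $f_c$ in $6r$ variables, with the $c_i^2$ distinct, and take $U=0$. By Theorem \ref{torelli}, $L_g$ consists of the maps $A\otimes B$ with $A$ preserving $\sum p_iq_i$ and $\om_c$ up to scalars.

In the identity component, $A$ preserves each eigenline of the operator considered above. So these $A$ form a torus of dimension $r+1$, and $\dim L_g=r+9$. The forms $g\circ\pi_\om$ are irreducible of degree $18$ in $18r$ variables. They have at least $\binom{6r}{2}-r-9=18r^2-4r-9$ moduli.

\begin{rem}
Since $r+9<6r$, this computation also shows that such an $f_c$ is not a relative invariant of any prehomogeneous action, even of a non-reductive group.
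\end{rem}

\subsection{Commutative algebras}

We now prove Theorem \ref{moduli}(iii). Let $A$ be a commutative unital algebra of dimension $m\ge2$. Write $\odot$ for the symmetric product, and define
$$T_A:S^2A\to S^2A,\qquad T_A(a\odot a')=(aa')\odot1.$$
This is a projection onto $A\odot1$. It is nonzero and not invertible.

Let $S$ be the space of quadruples $(X_1,X_2,Y_1,Y_2)$ with $X_i\in S^2A$ and $Y_i\in(S^2A)^*$. Put
$$g=\det X_1\,\det X_2\,\det Y_1\,\det Y_2.$$
Let $\om_A$ be the alternating form for which the $X$-space and the $Y$-space are isotropic and are paired by
$$\langle X_1,Y_1\rangle+\langle X_1,Y_2\rangle+\langle X_2,Y_2\rangle-\langle T_AX_2,Y_1\rangle .$$
It is nondegenerate because $1+T_A$ is invertible. Set $f_A=g\circ\pi_{\om_A}$. By Section 2 this is an EKP form with a Cayley identity. Isomorphic algebras give equivalent forms.

Conversely, suppose that $f_A$ and $f_B$ are equivalent. By Theorem \ref{torelli} there is a linear isomorphism respecting $g$ and $\om$ up to scalars. It permutes the four irreducible factors of $g$, hence the four summands of $S$. The pairs of summands which are perfectly paired by $\om$ form the path
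$$Y_1\ \text{---}\ X_1\ \text{---}\ Y_2\ \text{---}\ X_2.$$
So the isomorphism either preserves this path or reverses it. Let $L$ be its restriction to the summand $X_1$. The three perfect pairings determine the other three restrictions in terms of $L$. The fourth pairing then gives $T_BL=LT_A$ in the first case and $T_B^tL=LT_A$ in the second. By the theorem of Frobenius, $L=S^2\rho$ for a linear isomorphism $\rho:A\to B$ in the first case and $\rho:A\to B^*$ in the second.

In the first case, comparison of images gives $B\odot\rho(1)=B\odot1$. So $\rho(1)$ is a multiple of $1$, and after rescaling $\rho(1)=1$. The relation $T_BL=LT_A$ now reads $\rho(a)\rho(a')=\rho(aa')$. Thus $A\simeq B$.

In the second case, the image of $T_B^t$ consists of the quadratic forms $b\mapsto\ell(b^2)$, $\ell\in B^*$. All of them must be divisible by the linear form $\rho(1)$. Hence every element of the hyperplane $I=\ker\rho(1)$ has square zero, and $B=\C1\oplus I$ with $I^2=0$. The same argument for the inverse isomorphism shows that $A$ has this form too. Again $A\simeq B$. \qed

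\begin{rem}
A form $p$ of degree $j\ge2$ in variables $z$ is determined up to equivalence by the algebra $\C[z]/\big((p)+(z)^{j+1}\big)$. So projective classes of hypersurfaces inject into equivalence classes of EKP forms.
\end{rem}

\noindent{\bf Question.} Are EKP forms of degrees $4$ and $5$ rigid?

\section{Integral identities with homogeneous distributions}

\subsection{Fourier transform and Gamma functions}

From now on $F$ is a local field of any characteristic, and $N\ge4$. Fix a nontrivial additive character $\psi$ and the self-dual measure on $F$. Put $d^*t=dt/|t|$. We write $\cS(W)$ for the Schwartz space of a vector space $W$. All distributions are tempered, and
$$\hat\Phi(y)=\int\Phi(x)\psi(\langle y,x\rangle)\,dx,\qquad \langle\hat u,\Phi\rangle=\langle u,\hat\Phi\rangle.$$
Unless otherwise stated, the measures on $S$, $V$ and their duals are those given by symplectic coordinates.

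For a character $\chi$ of $F^*$ define $\Re\chi$ by $|\chi|=\nu^{\Re\chi}$. The word \emph{generic} means outside a discrete set of characters. The characters form a meromorphic family of distributions on $F$. We use Tate's functional equation in the form of \cite[Section 4.3]{EKP}:
\begin{equation}\label{tate}
\widehat{\chi\nu^{-1}}=\Ga(\chi)\chi^{-1},\qquad \Ga(\chi)\Ga(\nu\chi^{-1})=\chi(-1).
\end{equation}

\subsection{Averaging}

Let $K$ be the standard maximal compact subgroup of $SL_m(F)$. For a distribution $u$ on a representation of $SL_m(F)$, let $\Av u$ be the integral of its translates over $K$. We normalize the Haar measure on $K$ so that integration in polar coordinates on $F^m$ reads
\begin{equation}\label{polar}
1=\Av\big[\delta(t_1)\cdots\delta(t_{m-1})\,|t_m|^{m-1}\big].
\end{equation}
Since $K$ is stable under transposition, \eqref{polar} also holds in the dual representation. The operator $\Av$ commutes with the Fourier transform. As a first use of it we recall a classical formula.

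\begin{lem}\label{quadric}
The function $\chi(z\cdot z')$ on $F^m\oplus F^m$ extends to a meromorphic family of distributions. Its Fourier transform is $\Ga(\chi\nu)\Ga(\chi\nu^m)\,(\chi^{-1}\nu^{-m})(\zeta\cdot\zeta')$.
\end{lem}

\begin{proof}
Let $SL_m(F)$ act on $z$ and contragrediently on $z'$. For $\Re\chi>0$, \eqref{polar} gives
$$\chi(z\cdot z')=\Av\big[\delta(z_1)\cdots\delta(z_{m-1})\,(\chi\nu^{m-1})(z_m)\,\chi(z'_m)\big].$$
This provides the continuation. Put $\chi'=\chi^{-1}\nu^{-m}$. By \eqref{tate}, the Fourier transform of the bracket is
$$\Ga(\chi\nu)\Ga(\chi\nu^m)\,\delta(\zeta'_1)\cdots\delta(\zeta'_{m-1})\,(\chi'\nu^{m-1})(\zeta'_m)\,\chi'(\zeta_m).$$
The average of the distribution following the Gamma factors is $\chi'(\zeta\cdot\zeta')$, by the same formula with the two variables exchanged.
\end{proof}

\subsection{Pull-back of homogeneous distributions}

Let $\cD_\chi(S)$ be the space of distributions with $\varphi(tv)=\chi(t)\varphi(v)$. The Fourier transform maps it to $\cD_{\chi_*}(S^*)$, where
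$$\chi_*=\chi^{-1}\nu^{-N}.$$
For $\Psi\in\cS(S)$ and $v\ne0$ put
$$M_\chi\Psi(v)=\int\Psi(tv)\,(\chi\nu^N)(t)\,d^*t,$$
continued meromorphically in $\chi$. Fix $\theta\in C_c^\infty(S\setminus0)$ with $\int\theta(tv)\,d^*t=1$ for all $v\neq0$. We use the same notation on $S^*$.

For generic $\chi$ and $\varphi\in\cD_\chi(S)$ we have
\begin{equation}\label{theta}
\langle\varphi,\Psi\rangle=\langle\varphi,\theta M_\chi\Psi\rangle.
\end{equation}
Indeed, for $\Psi$ supported away from $0$ this follows from the substitution $v\mapsto v/t$. So the difference of the two sides is an element of $\cD_\chi(S)$ supported at $0$, and it vanishes for generic $\chi$.

For $v\ne0$ let $\mu_v$ be the measure $\delta(\om(v,w))\,dw$ on $v^\perp$. For $\Phi\in\cS(V)$ let $\Phi^K=\Av\Phi$, the average being taken with $m=3$. For $\Re\chi>0$ define
$$T_\chi\Phi(v)=\int\Phi^K(x_1,x_2,tv)\,(\chi\nu^{N-3})(t)\,(\chi\nu^2)(\om(x_1,x_2))\,d\mu_v(x_1)\,d\mu_v(x_2)\,dt .$$
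In the coordinates of Section \ref{cubicmap}, the functional $\Phi\mapsto T_\chi\Phi(v_0)$ is the distribution
\begin{equation}\label{T}
\Av\big[\delta(b_1)\delta(b_2)\delta(b_3)\delta(z_3)\,(\chi\nu^{N-3})(a_3)\,(\chi\nu^2)(\om(z_1,z_2))\big].
\end{equation}
By Lemma \ref{quadric} it is meromorphic in $\chi$. The operator $T_\chi$ commutes with $Sp(S)$, which is transitive on $S\setminus0$. So $T_\chi$ extends to a meromorphic family of continuous maps $\cS(V)\to C^\infty(S\setminus0)$.

\begin{definition}
For generic $\chi$ and $\varphi\in\cD_\chi(S)$, define the distribution $\pi^*\varphi$ on $V$ by $\langle\pi^*\varphi,\Phi\rangle=\langle\varphi,\theta\,T_\chi\Phi\rangle$.
\end{definition}

The same construction on the dual side gives operators $T^*_\chi$ and $\pi_*^*$.

\begin{lem}\label{pullback}
If $\Re\chi>0$ and $\varphi\in\cD_\chi(S)$ is a continuous function, then $\pi^*\varphi=\varphi\circ\pi$.
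\end{lem}

\begin{proof}
The map $(k_1,k_2,k_3):V\to F^3$ is $SL_3$-equivariant, and is a submersion where it is nonzero. Pull \eqref{polar} back along it. On the set $k_1=k_2=0$ we have $\pi(x)=k_3x_3$. Therefore
$$\int\Phi\cdot(\varphi\circ\pi)\,dx=\int\Phi^K(x)\,\varphi(x_3)\,(\chi\nu^2)(k_3)\,\delta(k_1)\delta(k_2)\,dx=\int\varphi(v)\Psi_0(v)\,dv,$$
where
$$\Psi_0(v)=\int\Phi^K(x_1,x_2,v)\,(\chi\nu^2)(\om(x_1,x_2))\,d\mu_v(x_1)\,d\mu_v(x_2).$$
All these integrals converge absolutely. The substitution which proves \eqref{theta} gives $\int\varphi\Psi_0=\int\varphi\,\theta M_\chi\Psi_0$. Since $\mu_{tv}=|t|^{-1}\mu_v$, we have $M_\chi\Psi_0=T_\chi\Phi$.
\end{proof}

\subsection{The Fourier transform of a pull-back}

\begin{thm}\label{fourier}
For generic $\chi$ and every $\varphi\in\cD_\chi(S)$,
$$\widehat{\pi^*\varphi}=\gamma(\chi)\,\pi_*^*\hat\varphi,\qquad\text{where}\quad\gamma(\chi)=\Ga(\chi\nu^3)\Ga(\chi\nu^{N-2}).$$
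\end{thm}

\begin{proof}
We first treat the plane waves $\varphi_\xi(v)=\chi(\langle\xi,v\rangle)$, $\xi\ne0$. We claim that for $\Psi\in\cS(S^*)$ and $\Phi\in\cS(V^*)$,
\begin{equation}\label{waves}
\langle\widehat{\varphi_\xi},\Psi\rangle=\Ga(\chi\nu)\,M_{\chi_*}\Psi(\xi),\qquad
\langle\widehat{\pi^*\varphi_\xi},\Phi\rangle=\Ga(\chi\nu)\gamma(\chi)\,T^*_{\chi_*}\Phi(\xi).
\end{equation}
By equivariance we may take $\xi=\xi_0$. Then $\varphi_\xi=\chi(a)$, and the first formula is \eqref{tate}.

For the second, apply \eqref{polar} to the vector $(a_1,a_2,a_3)$. By \eqref{H} and Lemma \ref{pullback},
$$\pi^*\varphi_\xi=\Av\big[\delta(a_1)\delta(a_2)\,(\chi\nu^2)(a_3)\,\chi(\om(z_1,z_2))\big].$$
This holds for $\Re\chi>0$, hence for generic $\chi$ by continuation. The bracket is a tensor product, and it does not depend on $z_3,b_1,b_2,b_3$. Apply \eqref{tate} in $a_3$ and Lemma \ref{quadric}, with $m=N-2$, in $(z_1,z_2)$. The Fourier transform of the bracket is $\Ga(\chi\nu^3)\Ga(\chi\nu)\Ga(\chi\nu^{N-2})$ times
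$$\delta(\beta_1)\delta(\beta_2)\delta(\beta_3)\delta(\zeta_3)\,(\chi^{-1}\nu^{-3})(\alpha_3)\,(\chi^{-1}\nu^{2-N})(\om^*(\zeta_1,\zeta_2)).$$
Now $\chi^{-1}\nu^{-3}=\chi_*\nu^{N-3}$ and $\chi^{-1}\nu^{2-N}=\chi_*\nu^2$. So this is exactly the bracket in \eqref{T} for $V^*$ and $\chi_*$. Averaging proves \eqref{waves}.

Now fix $\Phi\in\cS(V^*)$, and define $\Psi\in\cS(S^*)$ by $\hat\Psi=\theta\,T_\chi\hat\Phi$. For every $\varphi\in\cD_\chi(S)$,
\begin{equation}\label{transfer}
\langle\widehat{\pi^*\varphi},\Phi\rangle=\langle\varphi,\hat\Psi\rangle=\langle\hat\varphi,\Psi\rangle .
\end{equation}
Taking $\varphi=\varphi_\xi$ and using \eqref{waves}, we find $M_{\chi_*}\Psi=\gamma(\chi)T^*_{\chi_*}\Phi$. For an arbitrary $\varphi$, \eqref{theta} then shows that the right side of \eqref{transfer} equals
$$\langle\hat\varphi,\theta M_{\chi_*}\Psi\rangle=\gamma(\chi)\langle\pi_*^*\hat\varphi,\Phi\rangle.\qedhere$$
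\end{proof}

\begin{rem}
Suppose that the measures come from an arbitrary basis of $S$ rather than a symplectic one. Then the Fourier transforms on $S$ and $V$ are multiplied by $|\det\om|^{-1/2}$ and $|\det\om|^{-3/2}$. So $\gamma(\chi)$ must be multiplied by $|\det\om|^{-1}$.
\end{rem}

\subsection{Local functional equations}

\begin{cor}\label{lfecor}
Let $g(v,u)$ be a form on $S\oplus U$ over $F$, homogeneous of degree $e>0$ in $v$. Suppose that it satisfies \eqref{lfe} with a form $g^\vee$. Then $f=g(\pi(x),u)$ satisfies \eqref{lfe} with $f^\vee=g^\vee(\pi_*(y),\eta)$ and
$$\Ga_f(\la)=\Ga_g(\la)\,\Ga(\la^e\nu^3)\,\Ga(\la^e\nu^{N-2}).$$
\end{cor}

\begin{proof}
Let $\kappa$ be the ratio of the number of variables of $g$ to its degree. Homogeneity of \eqref{lfe} in $\xi$ shows that $g^\vee$ has degree $e$ in $\xi$, and that $N=\kappa e$. Hence the ratio for $f$ is also $\kappa$.

For $\Xi\in\cS(U)$, pairing $\la(g)$ with $\Xi$ in the variable $u$ gives a distribution $\varphi_{\la,\Xi}\in\cD_{\la^e}(S)$. For $\Re\la>0$, Lemma \ref{pullback} gives
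$$\langle\la(f),\Phi\otimes\Xi\rangle=\langle\pi^*\varphi_{\la,\Xi},\Phi\rangle.$$
The right side is meromorphic in $\la$ and continuous in $\Phi$ and $\Xi$. By the kernel theorem it gives the meromorphic continuation of $\la(f)$. The same applies to $f^\vee$.

Now apply Theorem \ref{fourier} to $\varphi_{\la,\hat\Xi}$, where $\Xi\in\cS(U^*)$. By \eqref{lfe} for $g$, the Fourier transform of this distribution is the pairing of $\Ga_g(\la)(\la^{-1}\nu^{-\kappa})(g^\vee)$ with $\Xi$. This proves \eqref{lfe} for $f$ on the test functions $\Phi\otimes\Xi$, whose span is dense.
\end{proof}

Lemma \ref{quadric} is the equation \eqref{lfe} for $\sum p_iq_i$. So the corollary and the preceding remark prove Theorem \ref{sextic}(iii). A second application of the corollary treats the family in Theorem \ref{moduli}(ii).

The determinant of $r\times r$ matrices satisfies \eqref{lfe} over every local field, with Gamma factor $\prod_{j=1}^r\Ga(\la\nu^j)$ \cite{GJ}. This treats the families in Theorem \ref{moduli}(i). Their Cayley identities follow from Corollary \ref{cayley}. Theorems \ref{sextic} and \ref{moduli} are proved.

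\section{Integral identities with a phase function}

\subsection{Formulation}

Add variables $t_1,t_2$ to $V$, and the dual variables $\tau_1,\tau_2$ to $V^*$. For functions $G$ on $S$ and $G_*$ on $S^*$ put
$$IG=G\Big(\frac{\pi(x)}{t_1t_2}\Big)|t_1|^{-3}|t_2|^{2-N},\qquad
I_*G_*=G_*\Big(\frac{\pi_*(y)}{\tau_1\tau_2}\Big)|\tau_1|^{2-N}|\tau_2|^{-3}.$$
These operations take elementary functions to elementary functions.

Let $P$ and $R$ be nonzero polynomials on $S$ and $S^*$ which vanish at the origin. Put $\tilde P=(t_1t_2)^{1+\deg P}P(\pi(x)/t_1t_2)$, and define $\tilde R$ in the same way. We use the \emph{weak sense} of \cite[Sections 2.4 and 4.6]{EKP}. This means that identities are tested on the following functions $\Theta\in\cS(V^*\oplus F^2)$. For archimedean $F$ we require $\Theta\in|\tilde R|^{2M}\cS$ and $\hat\Theta\in|\tilde P|^{2M}\cS$, with $M$ sufficiently large. For non-archimedean $F$ we require that $\Theta$ vanish on $\tilde R=0$ and $\hat\Theta$ vanish on $\tilde P=0$.

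\begin{thm}\label{phase}
Let $G$ be a distribution on $S$. Suppose that on the set $P\ne0$ it is a continuous function bounded by $C|P(v)|^{-m}(1+\|v\|)^m$ for some $C$ and $m$. Suppose the same of $\hat G$ and $R$. Then, in the weak sense,
$$\widehat{IG}=I_*\hat G .$$
\end{thm}

The hypothesis holds, for suitable $P$ and $R$, whenever $G$ and $\hat G$ are elementary. So every such $G$ gives one identity of the same kind for each symplectic form on $S$.

\subsection{Proof of Theorem \ref{phase}}

Let $h$ be the push-forward of the measure $|t_1|^{-3}|t_2|^{2-N}\hat\Theta\,dx\,dt$ under $\pi(x)/t_1t_2$. Let $h_*$ be the push-forward of $|\tau_1|^{2-N}|\tau_2|^{-3}\Theta\,dy\,d\tau$ under $\pi_*(y)/\tau_1\tau_2$. We must show that $\int Gh=\int\hat Gh_*$.

Given $j$, for $M$ large the measure $h$ integrates $|P|^{-j}(1+\|v\|)^j$. It then also integrates large negative powers of $\|v\|$, because $P(0)=0$. In the non-archimedean case $h$ has compact support in the set $P\ne0$. The same statements hold for $h_*$ and $R$.

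\smallskip
\noindent{\it Step 1. Homogeneous functions.} Let $\chi$ be generic with $\Re\chi=-N/2$. Let $\varphi\in\cD_\chi(S)$ be such that $\varphi$ and $\hat\varphi$ are smooth away from $0$. Consider the distribution
$$\pi^*\varphi\otimes\chi^{-1}\nu^{-3}\otimes\chi^{-1}\nu^{2-N}.$$
Its value on $\hat\Theta$ is $\int\varphi h$. To see this, multiply $\varphi$ by $\|v\|^s$, for a norm smooth away from $0$, and twist the two characters by $\nu^{s}$. For $\Re s\gg0$ use Lemma \ref{pullback}, and continue analytically to $s=0$. The integral converges along the way if $M$ is large.

By Theorem \ref{fourier} and \eqref{tate}, the Fourier transform of this distribution is
$$\gamma(\chi)\Ga(\chi^{-1}\nu^{-2})\Ga(\chi^{-1}\nu^{3-N})\cdot\pi_*^*\hat\varphi\otimes\chi\nu^2\otimes\chi\nu^{N-3}.$$
The product of the Gamma factors is $\chi(-1)^2=1$. The value of the remaining distribution on $\Theta$ is $\int\hat\varphi h_*$, by the same argument as before. Thus $\int\varphi h=\int\hat\varphi h_*$.

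\smallskip
\noindent{\it Step 2. Schwartz functions.} For $\Psi\in\cS(S)$ and $\Re\chi=-N/2$ put
$$\Psi_\chi(v)=\int\Psi(tv)\chi^{-1}(t)\,d^*t.$$
Then $\Psi_\chi\in\cD_\chi(S)$, and its Fourier transform is $(\hat\Psi)_{\chi_*}$. Both functions are smooth away from $0$.

Mellin inversion gives $\Psi=\int\Psi_\chi\,d\chi$, with $\int|\Psi_\chi(v)|\,d\chi\le C\|v\|^{-N/2}$, and likewise for $\hat\Psi$. Integrating the result of Step 1 over $\chi$, we get $\int\Psi h=\int\hat\Psi h_*$. In other words, $h=\widehat{h_*}$.

\smallskip
\noindent{\it Step 3. The general case.} If $F$ is non-archimedean, then $h$ and $h_*$ have compact support and are Fourier transforms of each other. So they are Schwartz functions, and
$$\int Gh=\langle G,\widehat{h_*}\rangle=\langle\hat G,h_*\rangle=\int\hat Gh_*.$$

Let $F$ be archimedean. Let $\cH^l$ be the space of $u\in L^2$ such that $\|v\|^lu$ and $\|\xi\|^l\hat u$ lie in $L^2$, for Euclidean norms. Choose $l$ so that $G$ and $\hat G$ are continuous on $\cH^l$. The functions $h$ and $h_*$ are bounded, being Fourier transforms of finite measures, and have as many moments as we like. So they lie in $\cH^{l'}$ with $l'$ as large as we like. In particular $\langle G,h\rangle=\langle\hat G,h_*\rangle$.

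It remains to identify these pairings with the integrals. Let $\phi\in C_c^\infty(F)$ equal $1$ near $0$, and put $u_\epsilon=\phi(P/\epsilon)h$. Then $\|u_\epsilon\|_{L^2}^2=O(\epsilon^{j})$ and $\|u_\epsilon\|_{\cH^{2l}}=O(\epsilon^{-2l})$. The interpolation inequality
$$\|u\|_{\cH^l}^2\le C\|u\|_{L^2}\|u\|_{\cH^{2l}}$$
shows that $u_\epsilon\to0$ in $\cH^l$ when $j>4l$. The function $h-u_\epsilon$ is supported away from $P=0$. Cutting it off at infinity and smoothing, we get $\langle G,h-u_\epsilon\rangle=\int G\,(h-u_\epsilon)$. By dominated convergence, $\langle G,h\rangle=\int Gh$. In the same way $\langle\hat G,h_*\rangle=\int\hat Gh_*$. The theorem is proved. \qed

\subsection{An example}

Take the Gaussian $G=\psi(\sum p_iq_i)$, whose Fourier transform is $\psi(-\sum p_iq_i)$ in the dual coordinates. Take $\om=\om_c$, with $c_1\cdots c_r=1$ and $r\geq3$. Over every local field we obtain, in the weak sense,
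$$\Big[\psi\Big(\frac{f_c(x)}{t_1^2t_2^2}\Big)|t_1|^{-3}|t_2|^{2-2r}\Big]^{\wedge}
=\psi\Big(-\frac{f_{c^{-1}}(y)}{\tau_1^2\tau_2^2}\Big)|\tau_1|^{2-2r}|\tau_2|^{-3}.$$
In characteristic zero, Theorem \ref{sextic}(i) shows that these phase functions depend on $r-1$ parameters which cannot be removed by a linear change of variables.

\begin{thebibliography}{EKP}

\bibitem[CS]{CS} P.-E. Chaput, P. Sabatino, \emph{On homaloidal polynomial functions of degree 3 and prehomogeneous vector spaces}, Collect. Math. 64 (2013), 135--140.

\bibitem[EKP]{EKP} P. Etingof, D. Kazhdan, A. Polishchuk, \emph{When is the Fourier transform of an elementary function elementary?}, Selecta Math. (N.S.) 8 (2002), 27--66; arXiv:math/0003009.

\bibitem[FK]{FK} J. Faraut, A. Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem[Fr]{Fr} G. Frobenius, \emph{\"Uber die Darstellung der endlichen Gruppen durch lineare Substitutionen}, Sitzungsber. Preuss. Akad. Wiss. (1897), 994--1015.

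\bibitem[GJ]{GJ} R. Godement, H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[Ki]{Ki} T. Kimura, \emph{Introduction to prehomogeneous vector spaces}, Transl. Math. Monogr. 215, Amer. Math. Soc., 2003.

\bibitem[KS]{KS} T. Kogiso, F. Sato, \emph{Clifford quartic forms and local functional equations of non-prehomogeneous type}, J. Math. Sci. Univ. Tokyo 23 (2016); arXiv:1308.4535.

\bibitem[KO]{KO} M. Kontsevich, A. Odesskii, \emph{When the Fourier transform is one loop exact?}, arXiv:2306.02178.

\bibitem[MM]{MM} M. Marcus, B. N. Moyls, \emph{Transformations on tensor product spaces}, Pacific J. Math. 9 (1959), 1215--1221.

\bibitem[R]{R} R. W. Richardson, \emph{Conjugacy classes in Lie algebras and algebraic groups}, Ann. of Math. 86 (1967), 1--15.

\bibitem[S]{S} F. Sato, \emph{Quadratic maps and nonprehomogeneous local functional equations}, Comment. Math. Univ. St. Pauli 56 (2007), 163--184.

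\bibitem[SO]{SO} F. Sato, H. Ochiai, \emph{Castling transforms of prehomogeneous vector spaces and functional equations}, Comment. Math. Univ. St. Pauli 40 (1991), 61--82.

\bibitem[SK]{SK} M. Sato, T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. 65 (1977), 1--155.

\bibitem[SS]{SS} M. Sato, T. Shintani, \emph{On zeta functions associated with prehomogeneous vector spaces}, Ann. of Math. 100 (1974), 131--170.

\bibitem[W]{W} D. Wei, \emph{Riesz kernels of hyperbolic polynomials: positivity, admissible exponents and Jordan rigidity}, arXiv:2609.31592.

\end{thebibliography}

\end{document}
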